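\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mor}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Uniform Rates in Nonparametric Mixed Regression\\ without Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mixtures of $K$ nonparametric regressions with unknown weight functions, regression functions and error distributions. Only smoothness in the covariate and a bound on the error variances are assumed. The errors may differ between components and need not have densities, the weights may vanish, and the regression functions may cross, touch or run parallel. We prove that the conditional joint law of the response and the slope of its regression function is always identifiable. We also prove that it can be estimated at a polynomial rate, uniformly over the whole model and without knowledge of $K$. With $d$ covariates, the minimax Wasserstein risk lies between $n^{-1/(4K^2)}$ and $n^{-1/(10(d+2)K^2)}$, up to constants. The minimax exponent is therefore of order $1/K^2$, whereas for regular parametric mixtures it is of order $1/K$. Polynomial uniform rates for the individual weights, regression functions and error distributions follow under transversality conditions. The main tool is an inequality that limits cancellation between exponential sums with arbitrary coefficient functions.
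\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Mixed regression describes a population made up of a few unobserved types, each responding to a covariate in its own way. When the components of a mixture belong to a regular parametric family, estimation is well understood. The mixing measure can be estimated uniformly, however close the components are, and the minimax Wasserstein rate for $K$ components is $n^{-1/(4K-2)}$ \citep{HK,WY}. Results for nonparametric components have instead relied on structural assumptions such as symmetry, separation or a prescribed behaviour of transforms. This leaves open whether any of these assumptions is needed, and what replaces the rate $n^{-1/(4K-2)}$ without them.

We address both questions for the following model. Given $X=x$, a hidden label $Z$ equals $k$ with probability $\lambda_k(x)$. Given $X$ and $Z=k$, the response is $Y=m_k(X)+\varepsilon$, where $\varepsilon\sim F_k$ has mean zero. The conditional law of $Y$ is thus
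\begin{equation}\label{eq:model}
P_x=\sum_{k=1}^K\lambda_k(x)\,F_k(\cdot-m_k(x)),
\end{equation}
and all of $\lambda_k$, $m_k$ and $F_k$ are unknown.

\citet{AY} proved uniform consistency in this model when the weights are constant and distinct, the components share one error law, that law is a Gaussian of known variance convolved with a compactly supported measure, and the curves are well separated at a known point. They also pointed out obstacles to uniformity, and left the case of different error laws open.

Without such assumptions the list $(\lambda_k,m_k,F_k)_k$ is not identifiable. We show that there is nevertheless an object that plays the part of the mixing measure:
\begin{equation}\label{eq:Pi}
\Pi_x=\operatorname{Law}\big(Y,\nabla m_Z(x)\mid X=x\big)=\sum_{k=1}^K\lambda_k(x)\,F_k(\cdot-m_k(x))\otimes\delta_{\nabla m_k(x)} .
\end{equation}
We call $\Pi_x$ the \emph{response--slope law}. It is the joint distribution of an individual's outcome and of the marginal effect of the covariate on that individual. It determines the distribution of the data given $X$, and at any point where the slopes differ it determines every component of positive weight.

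\paragraph*{Contributions}
\begin{enumerate}
\item \emph{Identifiability} (Section~\ref{sec:model}): Two smooth finite mixtures of regressions generate the same data if and only if they have the same response--slope laws. No configuration is excluded.
\item \emph{A uniform polynomial rate} (Section~\ref{sec:rates}): One estimator, which does not use $K$, estimates $\Pi_x$ at rate $n^{-1/(10(d+2)K^2)}$, uniformly in $x$ and over the whole model.
\item \emph{The order of the minimax exponent} (Section~\ref{sec:rates}): No estimator is faster than $n^{-1/(4K^2)}$. The exponent is still of order $1/K^2$ if the weights are constant, or if only the mean slope is wanted.
\item \emph{Individual components} (Section~\ref{sec:comp}): We obtain polynomial uniform rates for $\lambda_k$, $m_k$ and $F_k$ with different and arbitrary error laws. For a common error law, one unknown point with distinct slopes replaces both the point of separation and the Gaussian convolution.
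\end{enumerate}

\paragraph*{Overview}
The estimator fits the conditional characteristic function using as few components as possible. To analyse it, we pool the components of the true and the fitted model and group them by slope. The key step, Lemma~\ref{lem:split}, says that groups whose slopes differ by $\eta$ cannot cancel each other to relative accuracy better than about $\eta^{\binom{2K}{2}}$. A good overall fit therefore forces a good fit within each group. The lower bound comes from $K$ sinusoids in equally spaced phases, which can be imitated by $K$ constant functions up to order $K^2$ in their amplitude.

Section~\ref{sec:review} discusses earlier work, and Section~\ref{sec:gen} treats heteroscedastic errors and lower smoothness. Proofs are in Appendix~\ref{app:proofs}, with three auxiliary lemmas in Appendix~\ref{app:tech}.

\paragraph*{Notation}
We write $|\cdot|$ for the Euclidean norm, $W_1$ for the corresponding 1-Wasserstein distance, and $\varphi_k$ for the characteristic function of $F_k$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $K$, $d$ and the bound $B$ introduced below. They may change from line to line.

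\section{Review of previous work}\label{sec:review}

\paragraph*{Parametric regression functions}
Mixtures of linear regressions with distinct slopes are identifiable when the errors have a common unknown density \citep{HY}, and also when they have different densities \citep{MWXY}. Inverse bounds and rates for regression mixtures with parametric kernels and links are given by \citet{DDN}.

\paragraph*{Nonparametric regression functions}
\citet{HLW} treat Gaussian errors and transversal curves. \citet{BNV} obtain the usual pointwise regression rate for two components with a symmetric error density. The two papers closest to ours are \citet{AY}, described above, and \citet{KL}. Kitamura and Laage showed that non-parallel regression functions can identify a mixture with different unknown error laws, and this idea is also the source of identification here. They cover general $K$ under additional regularity conditions, study covariate-dependent weights, and give an estimator with a polynomial rate at a fixed two-component model. These results all restrict the errors or the relative position of the curves. We do not know of an earlier uniform guarantee without such restrictions, or of a minimax exponent of order $1/K^2$ in a finite mixture model. With unrestricted heterogeneity, \citet{HM} identify certain conditional averages of the marginal effect. With finitely many types we identify its whole distribution.

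\paragraph*{Mixtures without covariates}
\citet{HK} and \citet{WY} established the parametric theory that we take as a benchmark, including the use of a Wasserstein loss to handle merging components. For nonparametric components that are Gaussian convolutions of measures on disjoint intervals, \citet{TA} proved that no polynomial rate is possible, even for $K=2$.

\paragraph*{Techniques}
Several ingredients of our proofs are borrowed. The Wronskian of exponentials $e^{t\theta_k(s)}$ is, up to a nonvanishing factor, a polynomial in $t$ whose degree is quadratic in the number of terms. This fact is used to solve exact functional equations in web geometry; see \citet{MPP} and \citet[Section~2.1]{PP}. Wronskians give related quadratic bounds for sums of powers of polynomials \citep{KKPS}. Our lower bound rests on averaging over roots of unity, which \citet{GK} used to exhibit quadratic cancellation among complex shifted powers. Real algebraic geometry was used to obtain polynomial bounds for parametric mixtures by \citet{BS}.

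\section{Model assumptions and identifiability}\label{sec:model}

\subsection{Model assumptions}

Fix $d\ge1$ and $B\ge5$. We observe i.i.d.\ pairs $(X_i,Y_i)$, $i\le n$, from \eqref{eq:model}, where $X$ has an unknown density $p_X\ge1/B$ on $[0,1]^d$. Let $\mor_K$ be the set of all $\vartheta=(\lambda_k,m_k,F_k)_{k\le K}$ such that, for each $k$:
\begin{enumerate}[label=(A\arabic*)]
\item $\lambda_k:[0,1]^d\to[0,1]$ is $B$-Lipschitz, and $\sum_k\lambda_k=1$.
\item $|m_k|\le B$, $|\nabla m_k|\le B$, and $\nabla m_k$ is $B$-Lipschitz.
\item $F_k$ has mean zero and variance at most $B$.
\end{enumerate}
These are the only assumptions of Sections~\ref{sec:model} and~\ref{sec:rates}. Weights may vanish, so we regard $\mor_K$ as a subset of $\mor_{K+1}$. A prime on $P_x$ or $\Pi_x$ refers to a second model $\vartheta'$.

\subsection{Identifiability}

\begin{ex}\label{ex:nonid}
The parameter $\vartheta$ is not identifiable in $\mor_2$. If the weights and $m_1-m_2$ are constant, then $P_x$ is a translate of one fixed law, which can typically be divided between two components in infinitely many ways. If $d=1$, $\lambda_1=\lambda_2$ and $F_1=F_2$, then the curves $\pm(x-\frac12)^2$ and the curves $\pm(x-\frac12)|x-\frac12|$ generate the same data. \qed
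\end{ex}

Neither ambiguity changes $\Pi_x$. The same is true of every ambiguity in the model.

\begin{thm}\label{thm:id}
Let $\vartheta,\vartheta'\in\bigcup_K\mor_K$. Then $P_x=P'_x$ for all $x$ if and only if $\Pi_x=\Pi'_x$ for all $x$.
\end{thm}

This follows from the quantitative Theorem~\ref{thm:inverse} below.

\begin{remark}
Suppose that $\lambda_k(x)>0$ and that no other component has slope $\nabla m_k(x)$ at $x$. The restriction of $\Pi_x$ to $\R\times\{\nabla m_k(x)\}$ then gives $\lambda_k(x)$, $m_k(x)$ and $F_k$. In every case, $\Pi_x$ determines the mean slope
\[
a(x)=\sum_k\lambda_k(x)\nabla m_k(x).
\]
If $Z$ is viewed as a hidden confounder, $a(x)$ is the average marginal effect among individuals with $X=x$. It differs from the gradient of $\E[Y\mid X=x]$ by the confounding term $\sum_km_k(x)\nabla\lambda_k(x)$. \qed
\end{remark}

\section{Uniform rates for mixed regression}\label{sec:rates}

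The next two theorems are our main results.

\begin{thm}\label{thm:upper}
There is an estimator $\wh\Pi$, depending only on the data, $d$ and $B$, such that for every $K\ge1$,
\[
\sup_{\vartheta\in\mor_K}\E\sup_{x\in[0,1]^d}W_1(\wh\Pi_x,\Pi_x)\le C\,n^{-\frac1{10(d+2)K^2}} .
\]
\end{thm}

\begin{thm}\label{thm:lower}
Let $K\ge2$ and let $X$ be uniform. For all large $n$ and all estimators $\wh\Pi$ and $\wh a$:
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\sup_{\vartheta\in\mor_K}\E\int W_1(\wh\Pi_x,\Pi_x)\,dx\ge c\,n^{-\frac1{4K^2}}$.
\item $\displaystyle\sup_{\vartheta\in\mor_K}\E\int|\wh a(x)-a(x)|\,dx\ge c\,n^{-\frac1{2(K^2-K+1)}}$.
\item If $K\ge3$, the supremum in (i) over models with constant weights is at least $c\,n^{-\frac1{K^2-1}}$.
\end{enumerate}
\end{thm}

The distance between the means of two laws is at most their $W_1$ distance, so Theorem~\ref{thm:upper} gives an upper bound in all three problems. For fixed $d$, each of them has minimax rate $n^{-\Theta(1/K^2)}$.

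\subsection{Nonexistence of faster estimators}

The reason for the quadratic dependence on $K$ is as follows. Give equal weights and equal errors to the curves $m_k(x)=\eta\cos(x_1+2\pi k/K)$. Their $j$th power sum is a polynomial in $s=\cos Kx_1$ of degree at most $j/K$. Up to an error of order $\eta^{K^2}$, the conditional density is therefore a combination of $1,s,\dots,s^{K-1}$, with coefficients that are functions of $y$. Such a density can be produced by $K$ \emph{constant} regression functions with suitable weights and error laws. Each unknown error law matches $K$ orders of the expansion in $\eta$, while an atom of a parametric location mixture matches only two.

The same example shows that uniform consistency over $\bigcup_K\mor_K$ is impossible. Fix $\eta=1$ and $n$, take standard Gaussian errors, and let $K\to\infty$. The law of the sample converges in total variation to that of a one-component model with slope zero, while the mean absolute slope tends to $2/\pi$.

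\subsection{Construction of estimator}\label{sec:est}

The conditional characteristic function of $Y$ is
\[
g_\vartheta(x,t)=\sum_k\lambda_k(x)\,e^{itm_k(x)}\varphi_k(t),
\qquad\text{and we set}\qquad
\|g\|=\sup_{x\in[0,1]^d,\ t\in\R}\frac{|g(x,t)|}{1+|t|}.
\]
The functions $g_\vartheta/(1+|t|)$ are continuous and vanish at infinity. Hence each $\mor_k$ contains a sequence $\mathcal D_k$ that is dense for the distance $\|g_\vartheta-g_{\vartheta'}\|$. Put $\epsilon_n=n^{-1/(d+2)}\log n$.
\begin{enumerate}
\item Divide $[0,1]^d$ into $\lceil n^{1/(d+2)}\rceil^d$ equal cubes. Let $\wh g(x,t)$ be the average of $e^{itY_j}$ over the $X_j$ in the cube containing $x$, or zero if there are none.
\item Let $\wh K$ be the least $k$ for which some $\vartheta'\in\mathcal D_k$ satisfies $\|g_{\vartheta'}-\wh g\|\le\epsilon_n$, and let $\wh\vartheta$ be the first such $\vartheta'$. If there is no such $k$, let $\wh\vartheta$ be a fixed model.
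\item Let $\wh\Pi_x$ be the response--slope law of $\wh\vartheta$.
\end{enumerate}

\subsection{An inverse bound}

The analysis of this estimator rests on a global modulus of continuity.

\begin{thm}\label{thm:inverse}
Let $q=10K^2-5K+3$. For all $\vartheta,\vartheta'\in\mor_K$,
\[
\sup_xW_1(\Pi_x,\Pi'_x)\le C\,\|g_\vartheta-g_{\vartheta'}\|^{1/q}\le C\sup_xW_1(P_x,P'_x)^{1/q}.
\]
\end{thm}

On a small segment of covariate values and a small interval of frequencies, $g_\vartheta-g_{\vartheta'}$ is a sum of $2K$ exponentials with nearly linear phases. The following lemma separates such a sum into groups.

\begin{lemma}[Splitting inequality]\label{lem:split}
For every $N\ge2$ there are $\kappa\in(0,1)$ and $C<\infty$, depending only on $N$, with the following property. Let $U,V$ be a partition of $\{1,\dots,N\}$, let $0<\eta\le1$, and let $b_1,\dots,b_N\in[-1,1]$ satisfy $|b_u-b_v|\ge\eta$ for all $u\in U$ and $v\in V$. Let $w_k,c_k:[0,1]\to\C$ and $\theta_k:[0,1]\to\R$ be any functions with $|\theta_k(s)-b_ks|\le\kappa\eta$ for all $s$, and put
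\[
H_S(s,t)=\sum_{k\in S}w_k(s)\,c_k(t)\,e^{it\theta_k(s)} .
\]
Then
\[
\inf_{[0,1]^2}|H_U|\le C\,\eta^{-\binom N2}\sup_{[0,1]^2}|H_U+H_V| .
\]
\end{lemma}

Nothing is assumed about the size or regularity of $w_k$ and $c_k$, and the phases within a group may be arbitrarily close. This is why Theorem~\ref{thm:inverse} needs no condition on the weights, the shape of the errors or the separation of the curves.

To prove the lemma, we first replace $w_k$ and $\theta_k$ by piecewise analytic functions of bounded complexity that satisfy the same inequalities at finitely many frequencies. We then remove terms one at a time with first-order differential operators. The total loss in doing so is controlled by a rational function of $t$ of degree at most $\binom N2$. This function is at least one in modulus at frequencies of order $1/\eta$, and polynomial interpolation carries the bound back to $[0,1]$.

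\section{Uniform rates for the individual components}\label{sec:comp}

Example~\ref{ex:nonid} shows that labelled components can be recovered only under further conditions. Fix $\gamma,\alpha\in(0,1]$. As in \citet{AY}, we label the components by their weights:
\begin{enumerate}[label=(B\arabic*)]
\item The weights are constant, $\lambda_1\ge\gamma$, and $\lambda_{k+1}-\lambda_k\ge\gamma$ for $k<K$.
\end{enumerate}
We combine this with either one of the following conditions.
\begin{enumerate}[label=(B\arabic*),start=2]
\item $\Leb\{x:\min_{j\ne k}|\nabla m_j(x)-\nabla m_k(x)|\le\delta\}\le B\delta^\alpha$ for all $\delta>0$.
\item The error laws are equal, $\min_{j\ne k}|\nabla m_j(x_0)-\nabla m_k(x_0)|\ge\gamma$ at some unknown point $x_0$, and $\Leb\{x:\min_{j\ne k}|m_j(x)-m_k(x)|\le\delta\}\le B\delta^\alpha$ for all $\delta>0$.
\end{enumerate}

\begin{cor}\label{cor:comp}
Let $r_n=n^{-1/(10(d+2)K^2)}$, and let $\mathcal U\subset\mor_K$ be the family satisfying (B1) and (B2). There are estimators with
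\[
\sup_{\vartheta\in\mathcal U}\E\max_k\Big(|\wh\lambda_k-\lambda_k|+\|\wh m_k-m_k\|_{L^1}+W_1(\wh F_k,F_k)\Big)\le C\,r_n^{\alpha/3}.
\]
For the family satisfying (B1) and (B3), the same holds with rate $r_n^{\alpha/(4K-2)}$. Here $C$ also depends on $\gamma$ and $\alpha$.
\end{cor}

Under (B2), the first statement answers the question about different error laws in Remark~6.4 of \citet{AY}. The second concerns their main model with an arbitrary error law. The last part of (B3) is a quantitative form of their condition (C5). The corollary does not contain their theorem. It asks for more smoothness, and their convolution assumption can distinguish parallel curves, which is impossible with arbitrary errors.

\section{Generalizations}\label{sec:gen}

The order $1/K^2$ is unchanged if we weaken the smoothness and add heteroscedastic Gaussian noise. Let
\[
Y=m_Z(X)+\sigma_Z(X)\,\xi+\varepsilon,
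\]
where $\xi\sim N(0,1)$ is independent of $(X,Z,\varepsilon)$ and the functions $\sigma_k:[0,1]^d\to[0,B]$ are unknown. The case $\varepsilon=0$ is the model of \citet{HLW}. As before, $\Pi_x$ is the conditional law of $(Y,\nabla m_Z(x))$.

\begin{prop}\label{prop:gen}
Let $0<\beta\le1$. In place of the Lipschitz conditions in (A1) and (A2), assume that $\lambda_k$, $\nabla m_k$ and $\sigma_k$ are $\beta$-H\"older with constant $B$. Then Theorem~\ref{thm:inverse} holds with $q=(6+6/\beta)\binom{2K}2+3$, and Theorem~\ref{thm:upper} holds with rate $(n^{-\beta/(2\beta+d)}\log n)^{1/q}$. The estimator and the constants now depend on $\beta$.
\end{prop}

\section{Discussion}

Uniform estimation in nonparametric mixed regression needs no structural assumption once the target is the response--slope law. The cost of this generality is an exponent of order $1/K^2$.

We have found the order of the exponent but not its exact value, since our two bounds differ by the factor $5(d+2)/2$. They are worst-case bounds, and we have not tried to optimize the rates in Corollary~\ref{cor:comp}. The multiplicative constants are not explicit, and we make no claim that the estimator can be computed efficiently. Finally, our lower bounds use different error laws in different components. We do not know whether a common unknown error law restores an exponent of order $1/K$.

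\appendix

\section{Proofs}\label{app:proofs}

\subsection{A guide to the proofs}

We prove Lemma~\ref{lem:split} first, then Theorem~\ref{thm:inverse}, and then Theorems~\ref{thm:id} and~\ref{thm:upper}. The proof of Theorem~\ref{thm:lower} is independent of these.

We use standard properties of the structure $\R_{\rm an}$. A set is \emph{definable} if it is described by a first-order formula over $\R$ built from inequalities, polynomials, and real analytic functions restricted to compact boxes. A function is definable if its graph is, and $\C$ is identified with $\R^2$. A partial derivative of a definable function, set to zero where it does not exist, is definable. The following facts can be found in \citet{vdD} and \citet{vdDM}.
\begin{enumerate}[label=(O\arabic*)]
\item The members of a definable family of subsets of $\R$ are unions of a uniformly bounded number of points and intervals.
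\item A definable function of one variable is real analytic outside a finite set.
\item If $E\subset\R^p\times\R^r$ is definable, there is a definable function $f$ on its projection to $\R^p$ such that $(z,f(z))\in E$ for every $z$ in that projection.
\item A definable $f:(0,\infty)\to\R$ satisfies $|f(x)|\le x^p$ for some $p$ and all large $x$.
\end{enumerate}

\subsection{Proofs for Sections~\ref{sec:model} and~\ref{sec:rates}}

\subsubsection{Proof of Lemma~\ref{lem:split}}

In this proof constants depend only on $N$. There are finitely many partitions, so we fix one. Write $H=H_U+H_V$, $\mu=\inf|H_U|$ and $\epsilon=\sup|H|$. We may assume that $\epsilon<\infty$ and that $U$ and $V$ are nonempty. Put
\[
\nu=\binom N2,\qquad J=(2^N+1)\nu,\qquad\mathcal T=\{0,1/J,2/J,\dots,1\}.
\]
Primes and $\partial$ denote derivatives in $s$.

\medskip\noindent\textbf{Step 1: Reduction to definable functions.}
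Consider a finite-dimensional parameter $z=\big(b,r,\mu,\epsilon,(c_k(t))_{k\le N,\,t\in\mathcal T}\big)$ with $b\in[-1,1]^N$ and $r\in[0,1]$. For $s\in[0,1]$, consider the following system in the unknowns $(w,\theta)\in\C^N\times\R^N$:
\begin{equation}\label{eq:system}
\max_k|\theta_k-b_ks|\le r,\qquad
\min_{t\in\mathcal T}\Big|\sum_{k\in U}w_kc_k(t)e^{it\theta_k}\Big|\ge\mu,\qquad
\max_{t\in\mathcal T}\Big|\sum_{k=1}^Nw_kc_k(t)e^{it\theta_k}\Big|\le\epsilon .
\end{equation}
It is definable because it forces $|t\theta_k|\le2$. Hence the set $\mathcal Z$ of parameters for which it is solvable at every $s\in[0,1]$ is definable. By (O3), fix a definable solution $(w,\theta)(z,s)$ on $\mathcal Z\times[0,1]$. This choice depends only on $N$ and the partition.

Whatever the value of $\kappa\in(0,1)$, the data of the lemma give a point $z\in\mathcal Z$ with $r=\kappa\eta$. From now on $w_k$ and $\theta_k$ denote the selected solution, and $H_S(s,t)$ is formed from them for $t\in\mathcal T$. It suffices to deduce $\mu\le C\eta^{-\nu}\epsilon$ from \eqref{eq:system}.

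\medskip\noindent\textbf{Step 2: Choice of a point.}
For $t\in\R$ put $y_k(s)=w_k(s)e^{it\theta_k(s)}$. Wherever $w$ and $\theta$ are smooth, the Wronskian of $(y_k)_{k\in S}$ equals $Q_S\exp(it\sum_{k\in S}\theta_k)$, where
\[
Q_S(s,t)=\det\big[(\partial+it\theta_k')^lw_k\big]_{0\le l<|S|,\ k\in S},\qquad Q_\emptyset=1.
\]
The function $Q_S$ is definable in $(z,s,t)$ and is a polynomial in $t$ of degree at most $\binom{|S|}2$.

Let $n_1=N+(J+1)(1+2^{N+1})$. Apply Lemma~\ref{lem:log}, with $N$ derivatives and exceptional measure $1/(2n_1)$, to the functions $\theta_k-b_ks$, to $H(s,t)$ for $t\in\mathcal T$, and to the $Q_S(s,t)$. For $Q_S$ the parameter is $(z,t)\in\mathcal Z\times\R$. Let $C_0\ge1$ be a constant valid for all of these families. It does not depend on $z$ or $t$. Now define
\[
\kappa=\frac1{4C_0},\qquad T=\frac{6C_0}\eta,\qquad\mathcal T^+=\{T(1+t):t\in\mathcal T\}.
\]
The following list contains at most $n_1$ functions of $s$:
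\[
\theta_k-b_ks\quad(k\le N),\qquad H(\cdot,t)\quad(t\in\mathcal T),\qquad Q_S(\cdot,t)\quad(S\subset\{1,\dots,N\},\ t\in\mathcal T\cup\mathcal T^+).
\]
Their exceptional sets have total measure at most $1/2$. We can therefore choose $s_*\in(0,1)$ such that every function $f$ in the list satisfies
\begin{equation}\label{eq:good}
|f^{(l)}(s_*)|\le C_0|f(s_*)|,\qquad1\le l\le N.
\end{equation}
By (O2), after discarding countably many points we may require two more properties. First, $w$ and $\theta$ are analytic near $s_*$. Second, each coefficient of each polynomial $Q_S(s,\cdot)$ is either nonzero at $s_*$ or identically zero near $s_*$.

By \eqref{eq:good}, $|\theta_k'(s_*)-b_k|\le C_0\kappa\eta=\eta/4$. Therefore
\begin{equation}\label{eq:gap}
|\theta_u'(s_*)-\theta_v'(s_*)|\ge\eta/2,\qquad u\in U,\ v\in V.
\end{equation}

\medskip\noindent\textbf{Step 3: Elimination.}
Write $S+k$ for $S\cup\{k\}$ when $k\notin S$. If $Q_S(s_*,t)\ne0$, there is a unique monic differential operator $L_S$ of order $|S|$ near $s_*$ that annihilates $y_k$ for all $k\in S$. Namely, $L_Sf$ is the Wronskian of $((y_k)_{k\in S},f)$ divided by that of $(y_k)_{k\in S}$. In particular,
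\begin{equation}\label{eq:Ly}
L_Sy_k=\pm e^{it\theta_k}\,Q_{S+k}/Q_S,\qquad k\notin S.
\end{equation}
If also $Q_{S+k}(s_*,t)\ne0$, then uniqueness gives
\begin{equation}\label{eq:factor}
L_{S+k}=(\partial-\ell_{S,k})L_S,\qquad
\ell_{S,k}=\frac{(L_Sy_k)'}{L_Sy_k}=it\theta_k'+\frac{Q_{S+k}'}{Q_{S+k}}-\frac{Q_S'}{Q_S}.
\end{equation}
Let $u\in U\setminus S$ and $v\in V\setminus S$, and suppose that $Q_S$, $Q_{S+u}$ and $Q_{S+v}$ are nonzero at $(s_*,t)$. Subtracting two instances of \eqref{eq:factor} yields
\begin{equation}\label{eq:D}
L_{S+u}-L_{S+v}=D\,L_S,\qquad
D=it(\theta_v'-\theta_u')+\frac{Q_{S+v}'}{Q_{S+v}}-\frac{Q_{S+u}'}{Q_{S+u}}.
\end{equation}
Applying this identity to $y_v$ and using \eqref{eq:Ly}, we obtain
\begin{equation}\label{eq:jacobi}
D=\pm\frac{Q_{S+u+v}\,Q_S}{Q_{S+u}\,Q_{S+v}}.
\end{equation}
If $t\in\mathcal T^+$, then \eqref{eq:good}, \eqref{eq:gap} and \eqref{eq:D} give
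\begin{equation}\label{eq:large}
|D(s_*,t)|\ge|\operatorname{Im}D(s_*,t)|\ge T\eta/2-2C_0\ge1.
\end{equation}

Call $S$ \emph{regular} if $Q_S(s_*,\cdot)$ is not the zero polynomial. Starting from the empty set, choose distinct $u_1,\dots,u_a\in U$ one at a time, keeping the chosen set regular, until no element can be added. Choose $v_1,\dots,v_{a'}\in V$ in the same way, again starting from the empty set. We allow $a=0$ or $a'=0$. Put $S_{jk}=\{u_1,\dots,u_j,v_1,\dots,v_k\}$, and write $Q_{jk}$ and $L_{jk}$ for the corresponding objects. For $j<a$ and $k<a'$, let $D_{jk}$ be the function $D$ with $S=S_{jk}$, $u=u_{j+1}$ and $v=v_{k+1}$.

Every $S_{jk}$ is regular. This holds by construction if $j=0$ or $k=0$. If $S_{jk}$, $S_{j+1,k}$ and $S_{j,k+1}$ are regular, then since $|\mathcal T^+|>3\nu$, their three polynomials are nonzero at some $t\in\mathcal T^+$. By \eqref{eq:jacobi} and \eqref{eq:large}, $Q_{j+1,k+1}(s_*,t)\ne0$. The claim follows by induction on $j+k$.

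\medskip\noindent\textbf{Step 4: From large to small frequencies.}
Put $A(t)=Q_{aa'}(s_*,t)$ and $A_0(t)=Q_{a0}(s_*,t)\,Q_{0a'}(s_*,t)$. Both are nonzero polynomials of degree at most $\nu$. At any $t$ where no $Q_{jk}(s_*,t)$ vanishes, the product of the identities \eqref{eq:jacobi} telescopes to
\begin{equation}\label{eq:tele}
\prod_{j<a,\ k<a'}|D_{jk}(s_*,t)|=|A(t)/A_0(t)|.
\end{equation}
The polynomials $Q_{jk}(s_*,\cdot)$ have at most $2^N\nu$ zeros in total. So there are sets $\mathcal T_0\subset\mathcal T$ and $\mathcal T_1\subset\mathcal T^+$, each with $\nu+1$ points, that avoid all these zeros. By \eqref{eq:large} and \eqref{eq:tele}, $|A_0|\le|A|$ on $\mathcal T_1$. The points of $\mathcal T_1\subset[T,2T]$ are $T/J$-separated, and those of $\mathcal T_0\subset[0,1]$ are $1/J$-separated. Lagrange interpolation on $\mathcal T_1$ and then on $\mathcal T_0$ gives
\[
\max_{[0,1]}|A_0|\le C\max_{\mathcal T_1}|A_0|\le C\max_{\mathcal T_1}|A|\le CT^\nu\max_{\mathcal T_0}|A|.
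\]
Fix $t\in\mathcal T_0$ attaining the last maximum. Then
\begin{equation}\label{eq:product}
\prod_{j<a,\ k<a'}|D_{jk}(s_*,t)|\ge c\,\eta^\nu.
\end{equation}

\medskip\noindent\textbf{Step 5: Conclusion.}
At this $t$ all the operators $L_{jk}$ are defined, and they factor as in \eqref{eq:factor}. Since $t\le1$, \eqref{eq:good} shows that the coefficients $\ell$ in these factors, and their first $N-1$ derivatives, are bounded by $C$ at $s_*$. Hence $|D_{jk}(s_*,t)|\le C$, and the coefficients of each $L_{jk}$ are bounded by $C$ at $s_*$.

Put $\Gamma_{jk}=(L_{jk}H_U)(s_*,t)$. If $u\in U\setminus S_{a0}$, then $S_{a0}+u$ is not regular, so $Q_{S_{a0}+u}$ vanishes identically near $s_*$. By \eqref{eq:Ly}, $L_{a0}$ annihilates $y_u$ for every $u\in U$, and hence annihilates $H_U$. It is a right factor of $L_{ak}$, so
\[
\Gamma_{ak}=0,\qquad0\le k\le a'.
\]
In the same way $L_{ja'}H_V=0$. Applying \eqref{eq:good} to $H$, we get
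\[
|\Gamma_{ja'}|=|(L_{ja'}H)(s_*,t)|\le C|H(s_*,t)|\le C\epsilon,\qquad0\le j\le a.
\]
For $j<a$ and $k<a'$, \eqref{eq:D} gives $\Gamma_{jk}=(\Gamma_{j+1,k}-\Gamma_{j,k+1})/D_{jk}(s_*,t)$. Iterating, we write $\Gamma_{00}$ as a sum of at most $2^N$ terms. Up to sign, each term is one of the boundary values just bounded, divided by a product of $D_{jk}(s_*,t)$ over distinct pairs $(j,k)$. All the factors in \eqref{eq:product} are at most $C$, so each such partial product is at least $c\eta^\nu$ in modulus. Therefore
\[
\mu\le|H_U(s_*,t)|=|\Gamma_{00}|\le C\eta^{-\nu}\epsilon .
\]
\qed

\subsubsection{Proof of Theorem~\ref{thm:inverse}}

The second inequality holds because $y\mapsto e^{ity}$ is $|t|$-Lipschitz. For the first, let $N=2K$ and $\nu=\binom N2$, so that $q=5\nu+3$. The left side is always at most $C$. It therefore suffices to show that, for all sufficiently small $\delta>0$ and all $x_0$,
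\[
\|g_\vartheta-g_{\vartheta'}\|\le\delta^q\quad\Longrightarrow\quad W_1(\Pi_{x_0},\Pi'_{x_0})\le C\delta .
\]

\medskip\noindent\textbf{Step 1: Clusters of slopes.}
Index the components of both models by $1,\dots,N$, and change the sign of the weights that come from $\vartheta'$. Join $j$ and $k$ if $|\nabla m_j(x_0)-\nabla m_k(x_0)|<\delta$, and call the connected components of this graph clusters. Slopes differ by at most $N\delta$ within a cluster and by at least $\delta$ between clusters. For a cluster $U$ put
\[
G_U(x,t)=\sum_{k\in U}\lambda_k(x)\,e^{itm_k(x)}\varphi_k(t).
\]
These functions sum to $g_\vartheta-g_{\vartheta'}$.

There are $c_0\in(0,1]$, depending only on $N$ and $d$, and a unit vector $v$ such that $x_0+sv\in[0,1]^d$ for $0\le s\le1/2$ and
\[
|v\cdot(\nabla m_j(x_0)-\nabla m_k(x_0))|\ge c_0\delta\quad\text{for $j,k$ in different clusters.}
\]
Indeed, the first requirement holds on a whole orthant of the unit sphere. Each pair $j,k$ excludes a band whose measure tends to zero with $c_0$.

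\medskip\noindent\textbf{Step 2: Each cluster nearly cancels.}
We claim that for every cluster $U$,
\begin{equation}\label{eq:cluster}
|G_U(x_0,t_0)|\le C\delta^2\qquad\text{for }|t_0|\le1/\delta.
\end{equation}
Let $h=\delta^2$ and $x(s)=x_0+hsv$. For $s,\tau\in[0,1]$ define
\begin{align*}
w_k(s)&=\lambda_k(x(s))\,e^{it_0m_k(x(s))},&
c_k(\tau)&=\varphi_k(t_0+\delta^2\tau)\,e^{i\delta^2\tau m_k(x_0)},\\
\theta_k(s)&=\delta^2\big(m_k(x(s))-m_k(x_0)\big),&
b_k&=\delta^2h\,v\cdot\nabla m_k(x_0).
\end{align*}
Let $V$ be the complement of $U$. In the notation of Lemma~\ref{lem:split}, $H_U(s,\tau)=G_U(x(s),t_0+\delta^2\tau)$ and $|H_U+H_V|\le(2+1/\delta)\delta^q$. Take $\eta=c_0\delta^3h=c_0\delta^5$, so that $|b_j-b_k|\ge\eta$ for $j\in U$ and $k\in V$. For small $\delta$ we have $|b_k|\le1$ and $|\theta_k(s)-b_ks|\le B\delta^2h^2=B\delta^6\le\kappa\eta$. Since $H_U$ is continuous, the lemma gives a point $(x,t)$ with $|x-x_0|\le\delta^2$, $|t-t_0|\le\delta^2$ and
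\[
|G_U(x,t)|\le C\delta^{-5\nu}\delta^{q-1}=C\delta^2 .
\]

To move from $(x,t)$ to $(x_0,t_0)$, fix $j\in U$ and multiply $G_U(x,t)$ by $e^{-itm_j(x)}$, which does not change its modulus. Between the two points, $\lambda_k$ and $\varphi_k$ change by at most $C\delta^2$, by (A1) and (A3). For $k\in U$, the phase $t\,(m_k-m_j)(x)$ changes by at most
\[
2B|t-t_0|+|t_0|\big(N\delta h+Bh^2\big)\le C\delta^2 .
\]
All factors have modulus at most one, so \eqref{eq:cluster} follows.

\medskip\noindent\textbf{Step 3: The Wasserstein distance.}
Let $\psi$ be a 1-Lipschitz function on $\R\times\R^d$ with $\psi(0,0)=0$. For each cluster $U$, let $\beta_U$ be one of its slopes at $x_0$, and put $\rho_U=\sum_{k\in U}\lambda_k(x_0)F_k(\cdot-m_k(x_0))$. Then
\[
\Big|\int\psi\,d(\Pi_{x_0}-\Pi'_{x_0})\Big|\le2N\delta+\sum_U\Big|\int\psi(y,\beta_U)\,d\rho_U(y)\Big|.
\]
The signed measure $\rho_U$ has Fourier transform $G_U(x_0,\cdot)$ and satisfies $\int(1+y^2)\,d|\rho_U|\le C$. By \eqref{eq:cluster} and Lemma~\ref{lem:smooth}, each term of the sum is at most $C\delta$. Kantorovich duality completes the proof. \qed

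\subsubsection{Proof of Theorem~\ref{thm:id}}

The law $P_x$ is a marginal of $\Pi_x$. For the converse, apply Theorem~\ref{thm:inverse} with a $K$ such that both models lie in $\mor_K$. \qed

\subsubsection{Proof of Theorem~\ref{thm:upper}}

Let $\bar g$ be the conditional expectation of $\wh g$ given $X_1,\dots,X_n$. Uniformly over $\mor_K$, the following statements hold together with probability at least $1-C/n$.
\begin{enumerate}
\item Every cube contains at least $cn^{2/(d+2)}$ observations, by the Chernoff bound.
\item $|\wh g-\bar g|\le Cn^{-1/(d+2)}\sqrt{\log n}$ for every cube and every $t\in n^{-2}\mathbb Z\cap[-n,n]$. This follows from the first statement, Hoeffding's inequality applied conditionally on the $X_j$, and a union bound.
\item $\max_j|Y_j|\le n$, by Chebyshev's inequality.
\end{enumerate}
On this event $\wh g-\bar g$ is $Cn$-Lipschitz in $t$, so the second statement extends to all $|t|\le n$. For $|t|>n$ we have $|\wh g-\bar g|/(1+|t|)\le2/n$. Moreover $g_\vartheta$ is $C(1+|t|)$-Lipschitz in $x$, so $\|\bar g-g_\vartheta\|\le Cn^{-1/(d+2)}$. Thus $\|\wh g-g_\vartheta\|\le\epsilon_n/2$ for large $n$.

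It follows that $\wh K\le K$ and $\|g_{\wh\vartheta}-g_\vartheta\|\le2\epsilon_n$. Since $q<10K^2$, Theorem~\ref{thm:inverse} gives
\begin{equation}\label{eq:whp}
\sup_xW_1(\wh\Pi_x,\Pi_x)\le C\epsilon_n^{1/q}\le Cn^{-1/(10(d+2)K^2)}.
\end{equation}
Off this event the loss is at most $C$, which adds $C/n$ to the risk. \qed

\subsubsection{Proof of Theorem~\ref{thm:lower}}

We use Le Cam's two-point method \citep[Chapter~2]{Tsy}: if the laws of one observation under two models have $\chi^2$ divergence at most $1/n$, then the minimax risk in any pseudometric is at least a universal constant times the distance between the models.

Let $f(y)=1/(\pi\cosh y)$. This density has mean zero and variance $\pi^2/4$. Each $f^{(j)}/f$ is a polynomial in $\tanh y$, and $|f'/f|\le1$. Hence
\begin{equation}\label{eq:sech}
|f^{(j)}(y-z)|\le C_jf(y)\quad\text{and}\quad f(y-z)\ge f(y)/e\qquad\text{for }|z|\le1.
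\end{equation}
A density bounded by $2f$ has second moment less than $5$. It can therefore serve as a component of a model in $\mor_K$, once its mean is moved into the regression function.

In each part we construct, for small $\eta>0$, two models whose conditional densities are at least $cf(y)$ and differ by at most $C\eta^Rf(y)$. Their $\chi^2$ divergence is then at most $C\eta^{2R}$, and we take $\eta=cn^{-1/(2R)}$. We write $h\in\mathcal H_l$ if $h$ is a linear combination of the $f^{(j)}$, $l\le j<K^2$, with coefficients bounded by $C$ uniformly in $\eta$. A function in $\mathcal H_1$ has integral zero and is bounded in modulus by $Cf$.

For an integer $L\ge2$ and $\phi\in\R$, put
\[
\phi_k=\phi+2\pi k/L,\qquad u_k=\cos\phi_k\quad(1\le k\le L),\qquad s=\cos L\phi.
\]
The average of $\cos j\phi_k$ over $k$ is $\cos j\phi$ if $L$ divides $j$, and zero otherwise. Expanding in Chebyshev polynomials gives the following fact:
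\begin{equation}\label{eq:cheb}
\text{if $\pi_0$ is a polynomial of degree $j$, then $\textstyle\sum_k\pi_0(u_k)$ is a polynomial in $s$ of degree at most $j/L$.}
\end{equation}

\medskip\noindent\textbf{Part (i).}
Take $L=K$, $\phi=x_1/\sqrt\eta$ and $R=K^2$. The first model has weights $1/K$, regression functions $\eta u_k$ and error density $f$. It lies in $\mor_K$. By Taylor's theorem and \eqref{eq:sech}, its conditional density is
\[
p(y\mid x)=\sum_{j<R}\frac{(-\eta)^j}{j!}f^{(j)}(y)\sum_k\lambda_ku_k^j+O(\eta^R)f(y).
\]
Collecting powers of $s$ by means of \eqref{eq:cheb}, we obtain
\begin{equation}\label{eq:expand}
p(y\mid x)=f_*(y)+\eta\sum_{l=1}^{K-1}s^lh_l(y)+O(\eta^R)f(y),\qquad f_*=f+\eta h_0,
\end{equation}
where $h_0,\dots,h_{K-1}\in\mathcal H_1$ do not depend on $x$.

For a small constant $c_1>0$, define
\begin{align*}
f_0&=f_*-c_1\sum_{l=1}^{K-1}h_l,&f_l&=f_*+c_1h_l,\\
\lambda_0'&=\frac1K\Big(1-\frac\eta{c_1}\sum_{l=1}^{K-1}s^l\Big),&\lambda_l'&=\lambda_0'+\frac\eta{c_1}s^l,\qquad1\le l\le K-1.
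\end{align*}
For small $\eta$, the $f_l$ are densities between $f/2$ and $2f$. The $\lambda_l'$ are positive, sum to one, and have gradients of order $\sqrt\eta$. The second model is $\sum_l\lambda_l'(x)f_l(y)$. It lies in $\mor_K$ and has constant regression functions. Its density is
\[
f_*+c_1\sum_{l\ge1}(\lambda_l'-\lambda_0')h_l=f_*+\eta\sum_{l\ge1}s^lh_l,
\]
which agrees with \eqref{eq:expand} up to $O(\eta^R)f$. All its slopes vanish, so
\[
\int W_1(\Pi_x,\Pi_x')\,dx\ge\frac{\sqrt\eta}K\sum_k\int|\sin\phi_k|\,dx\ge c\sqrt\eta\ge c\,n^{-1/(4K^2)}.
\]

\medskip\noindent\textbf{Part (ii).}
Take $L=K$, $\phi=x_1$ and $R=K^2-K+1$. The first model again has regression functions $\eta u_k$ and error density $f$, but now
\[
\lambda_k=\frac1K\Big(1+\frac12\cos\big((K-1)\phi_k\big)\Big).
\]
These weights sum to one and are given by one polynomial of degree $K-1$ evaluated at $u_k$. For $j<R$ we have $j+K-1<K^2$, so by \eqref{eq:cheb}, $\sum_k\lambda_ku_k^j$ has degree at most $K-1$ in $s$. Thus \eqref{eq:expand} holds, and the construction of part (i) gives a second model with all slopes zero. The first coordinate of the mean slope in the first model is
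\[
-\eta\sum_k\lambda_k\sin\phi_k=-\frac\eta{4K}\sum_k\big(\sin K\phi_k-\sin(K-2)\phi_k\big)=-\frac\eta4\sin Kx_1 .
\]
Its $L^1$ norm is at least $c\eta$, which proves (ii).

\medskip\noindent\textbf{Part (iii).}
Here small oscillations of the curves take the place of varying weights. Take $L=\lceil K/2\rceil\ge2$, $M=\lfloor K/2\rfloor$, $\phi=x_1/\sqrt\eta$ and $R=LM$, and put $\zeta=\eta^Ls$. By \eqref{eq:cheb}, the power $s^j$ occurs only in Taylor terms of order at least $Lj$. Therefore
\[
p_0(y\mid x):=\frac1L\sum_{k=1}^Lf(y-\eta u_k)=f_*(y)+\sum_{j=1}^{M-1}\zeta^jh_j(y)+O(\eta^R)f(y),
\]
where $f_*=f+\eta h_0$, $h_0\in\mathcal H_1$, and $h_j\in\mathcal H_{Lj}$ for $j\ge1$. Since $Lj-j\ge1$, we can write $h_j=A_j^{(j)}$ with $A_j\in\mathcal H_1$ for $j\ge1$. Put $A_0=f_*$.

For $\Lambda\ge1$, let the functions $r_0,\dots,r_{M-1}$ solve the Vandermonde system
\[
\sum_{l=0}^{M-1}l^j\,r_l=j!\,(-\Lambda)^{-j}A_j,\qquad0\le j<M,
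\]
with $0^0=1$. Then $r_l=\mathbf 1_{\{l=0\}}f_*+\tilde r_l/\Lambda$, where $\tilde r_l\in\mathcal H_1$ uniformly in $\Lambda$. Fix $\Lambda$ large and then take $\eta$ small. The function $e_l=f/(2M)+r_l/2$ is then a density between $f/2$ and $2f$, multiplied by the constant weight $1/(2M)+\frac12\mathbf 1_{\{l=0\}}$. By Taylor's theorem,
\[
\sum_lr_l(y-l\Lambda\zeta)=\sum_{j<M}\zeta^jA_j^{(j)}(y)+O(\eta^R)f(y)=p_0(y\mid x)+O(\eta^R)f(y).
\]
Hence the conditional densities
\[
\frac12\,p_0(y\mid x)+\frac1{2M}\sum_{l=0}^{M-1}f(y-l\Lambda\zeta)
\qquad\text{and}\qquad
\sum_{l=0}^{M-1}e_l(y-l\Lambda\zeta)
\]
differ by $O(\eta^R)f(y)$. They have constant weights and at most $L+M=K$ components. The first two derivatives of $\zeta$ in $x_1$ are $O(\eta^{3/2})$ and $O(\eta)$, so both models lie in $\mor_K$. The mean absolute slope, integrated over $x$, is at least $c\sqrt\eta$ in the first model and $O(\eta^{3/2})$ in the second. Their distance is thus at least $c\sqrt\eta\ge c\,n^{-1/(4LM)}$, and $4LM\ge K^2-1$. \qed

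\subsection{Proofs for Sections~\ref{sec:comp} and~\ref{sec:gen}}

\subsubsection{Proof of Corollary~\ref{cor:comp}}

Use the estimator of Section~\ref{sec:est}, searching over a dense sequence in $\mathcal U$ only. As in \eqref{eq:whp}, with probability at least $1-C/n$ we have $\sup_xW_1(\wh\Pi_x,\Pi_x)\le\omega:=Cr_n$. The loss is bounded, so we may work on this event and assume that $n$ is large.

Suppose that the slopes at $x$ are $\delta$-separated, where $8\omega/\gamma\le\delta\le1$. Take an optimal coupling of $\Pi_x$ and $\wh\Pi_x$, and draw the labels from their conditional laws. This gives pairs $(Y,Z)$ and $(\wh Y,\wh Z)$ with $\E|Y-\wh Y|\le\omega$ and $\E|\nabla m_Z(x)-\nabla\wh m_{\wh Z}(x)|\le\omega$. By Lemma~\ref{lem:match}, $|\wh\lambda_k-\lambda_k|\le\pr(Z\ne\wh Z)\le2\omega/\delta$. For a 1-Lipschitz $\psi$ with $\psi(0)=0$, the Cauchy--Schwarz inequality gives
\[
\big|\E\,\psi(Y)\mathbf 1_{\{Z=k\}}-\E\,\psi(\wh Y)\mathbf 1_{\{\wh Z=k\}}\big|\le\omega+\E\,|Y|\mathbf 1_{\{Z\ne\wh Z\}}\le C\sqrt{\omega/\delta}.
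\]
The weights are at least $\gamma$, so $F_k(\cdot-m_k(x))$ and $\wh F_k(\cdot-\wh m_k(x))$ are within $C\sqrt{\omega/\delta}$ in $W_1$. Comparing their means and then recentring, we get
\begin{equation}\label{eq:local}
|\wh\lambda_k-\lambda_k|+|\wh m_k(x)-m_k(x)|+W_1(\wh F_k,F_k)\le C\sqrt{\omega/\delta}.
\end{equation}

Under (B2), take $\delta=\omega^{1/3}$. Then \eqref{eq:local} holds, with bound $C\omega^{1/3}$, outside a set of measure at most $B\omega^{\alpha/3}<1$. This proves the first statement.

Under (B3), apply \eqref{eq:local} at $x_0$ with $\delta=\gamma$. The weights and the common error law are then estimated within $C\sqrt\omega$. Let $\mu_x=\sum_k\lambda_k\delta_{m_k(x)}$, and define $\wh\mu_x$ similarly. For $|t|\le1/B$, the common characteristic function satisfies $|\varphi(t)|\ge1-Bt^2/2\ge1/2$. Dividing $g_\vartheta-g_{\wh\vartheta}$ by $\varphi$ shows that the characteristic functions of $\mu_x$ and $\wh\mu_x$ differ by at most $C\sqrt\omega$ on this interval.

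Push both measures forward by $y\mapsto\sin(y/(2KB))$, which is bi-Lipschitz on $[-B,B]$. The first $2K-1$ moments of the images are fixed linear combinations of values of these characteristic functions, so they differ by at most $C\sqrt\omega$. By \citet[Proposition~1]{WY}, two $K$-atomic laws on $[-1,1]$ whose first $2K-1$ moments differ by at most $\epsilon$ are within $C\epsilon^{1/(2K-1)}$ in $W_1$. Hence $W_1(\wh\mu_x,\mu_x)\le\omega':=C\omega^{1/(4K-2)}$ for every $x$. Lemma~\ref{lem:match}, with $\delta=8\omega'/\gamma$, now gives $|\wh m_k(x)-m_k(x)|\le\omega'/\gamma$ outside a set of measure at most $B\delta^\alpha$. This proves the second statement. \qed

\subsubsection{Proof of Proposition~\ref{prop:gen}}

Lemma~\ref{lem:split} remains true, with exponent $2\binom N2$, if the $k$th term is multiplied by $\exp(t\,p_k(s)+t^2\tilde p_k(s))$ for arbitrary functions $p_k,\tilde p_k:[0,1]\to[-1,1]$. To see this, select $p_k$ and $\tilde p_k$ together with $w$ and $\theta$ in Step~1, and add them to the list in Step~2. In the formulas for $Q_S$, $\ell_{S,k}$ and $D$, the term $it\theta_k'$ becomes $it\theta_k'+tp_k'+t^2\tilde p_k'$. The degree bound for $Q_S$ doubles, so we take $\nu=2\binom N2$. The new terms in $D$ are real, so \eqref{eq:large} is unaffected. For $t\le1$ the new terms and their derivatives are bounded at $s_*$, so Step~5 is also unaffected.

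In Step~2 of the proof of Theorem~\ref{thm:inverse}, each term now has the additional factor $\exp(-\frac12(t_0+\delta^2\tau)^2\sigma_k(x(s))^2)$. Absorb the part that does not depend on $\tau$ into $w_k$. The remainder has the form just treated, with $|p_k|,|\tilde p_k|\le B^2\delta\le1$. Take $h=\delta^{3/\beta}$ and $\eta=c_0\delta^3h$. Then $|\theta_k(s)-b_ks|\le B\delta^2h^{1+\beta}=B\delta^5h\le\kappa\eta$ for small $\delta$. With the stated $q$, the lemma gives $|G_U(x,t)|\le C\delta^2$ at a point with $|x-x_0|\le h$ and $|t-t_0|\le\delta^2$.

Between this point and $(x_0,t_0)$, the weights change by at most $Bh^\beta$, and the Gaussian factors by at most $C(\delta^2+|t_0|h^\beta)$. Both bounds are $O(\delta^2)$, as are the changes in $\varphi_k$ and in the relative phases. So \eqref{eq:cluster} holds, and Step~3 applies with each $F_k$ convolved with $N(0,\sigma_k(x_0)^2)$.

Finally, $g_\vartheta$ is $\beta$-H\"older in $x$ with constant $C(1+|t|)$. The proof of Theorem~\ref{thm:upper} therefore applies with $\lceil n^{1/(2\beta+d)}\rceil^d$ cubes and $\epsilon_n=n^{-\beta/(2\beta+d)}\log n$. \qed

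\section{Technical Lemmas}\label{app:tech}

The first lemma is a form of a familiar property of polynomially bounded o-minimal structures. We include its short proof.

\begin{lemma}\label{lem:log}
Let $\mathcal Z\subset\R^p$ and $f:\mathcal Z\times[0,1]\to\C$ be definable, let $N\ge1$, and let $\sigma>0$. There is $C_0<\infty$ such that for every $z\in\mathcal Z$, and for all $s$ outside a set of measure at most $\sigma$, the function $f_z=f(z,\cdot)$ is analytic near $s$ and $|f_z^{(l)}(s)|\le C_0|f_z(s)|$ for $1\le l\le N$.
\end{lemma}

\begin{proof}
By considering the real and imaginary parts of $f_z,\dots,f_z^{(N-1)}$, it suffices to treat a real $f$ and $N=1$. For $M>0$, let $E_{z,M}$ be the set of $s$ such that $f_z$ is $C^1$ near $s$ and $|f_z'(s)|>M|f_z(s)|>0$. By (O1) and (O2), $f_z$ has finitely many nonanalytic points and finitely many isolated zeros. So it is enough to find $M$ with $\Leb(E_{z,M})\le\sigma$ for all $z$.

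By (O1), each $E_{z,M}$ has at most $n_0$ connected components, where $n_0$ does not depend on $(z,M)$. Suppose that no $M$ works. Then for every $M$ there are $z$ and $s$ with $[s,s+\sigma/n_0]\subset E_{z,M}$. By (O3), we may choose $z$ and $s$ as definable functions of $M$. On this interval $f_z'/f_z$ is continuous and exceeds $M$ in modulus, so it has constant sign. The larger of $|f_z(s+\sigma/n_0)/f_z(s)|$ and its reciprocal is therefore at least $e^{M\sigma/n_0}$. This quantity is a definable function of $M$, which contradicts (O4).
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $0<\delta\le1$, and let $\rho$ be a signed measure on $\R$ such that $\int(1+y^2)\,d|\rho|\le M$ and $|\int e^{ity}d\rho(y)|\le M\delta^2$ for $|t|\le1/\delta$. Then $|\int\psi\,d\rho|\le C\delta$ for every 1-Lipschitz $\psi$ with $|\psi(0)|\le M$, where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
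Let $\psi_1(y)=\psi(y)\min\{1,(2-\delta|y|)_+\}$. This function is $C$-Lipschitz, bounded by $C/\delta$, and supported on $[-2/\delta,2/\delta]$. The moment bound gives $\int|\psi-\psi_1|\,d|\rho|\le C\delta$.

Let $\psi_2$ be the convolution of $\psi_1$ with the density proportional to $(\sin(y/(4\delta))/y)^4$. That density has first absolute moment $C\delta$, and its Fourier transform is supported on $[-1/\delta,1/\delta]$. Hence $\|\psi_2-\psi_1\|_\infty\le C\delta$, and Fourier inversion gives $|\int\psi_2\,d\rho|\le M\delta^2\|\mathcal F\psi_1\|_1$. By the Cauchy--Schwarz inequality with weight $\delta^2+t^2$ and Plancherel's identity,
\[
\|\mathcal F\psi_1\|_1\le C\delta^{-1/2}\big(\delta^2\|\psi_1\|_2^2+\|\psi_1'\|_2^2\big)^{1/2}\le C/\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:match}
Let $Z,Z'$ be random labels in $\{1,\dots,K\}$ whose laws $\lambda,\lambda'$ satisfy (B1). Let $b_k,b_k'$ be points of a Euclidean space with $|b_j-b_k|\ge\delta>0$ for $j\ne k$. If $\E|b_Z-b'_{Z'}|\le\omega\le\gamma\delta/8$, then $\max_k|b_k-b_k'|\le\omega/\gamma$ and $\pr(Z\ne Z')\le2\omega/\delta$.
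\end{lemma}

\begin{proof}
Conditioning on $Z=k$ shows that $|b_k-b'_{\pi(k)}|\le\omega/\gamma\le\delta/8$ for some $\pi(k)$. The separation of the $b_k$ makes $\pi$ injective, hence a permutation. If $Z'\ne\pi(Z)$, then $|b_Z-b'_{Z'}|\ge7\delta/8$. Therefore $\pr(Z'\ne\pi(Z))\le2\omega/\delta\le\gamma/4$, and so $|\lambda_k-\lambda'_{\pi(k)}|\le\gamma/4$. By (B1), $\lambda'_{\pi(k)}$ is increasing in $k$. Since $\lambda_k'$ is also increasing, $\pi$ is the identity.
\end{proof}

\end{document}
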